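\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bN}{\mathbb N}
\newcommand{\bT}{\mathbb T}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\PN}{\mathcal P(\bN)}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\PF}{\PN/\Fin}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Is there a L\"owenheim--Skolem theorem\\ for $\omega$-tree-automatic structures?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We ask whether an $\omega$-tree-automatic structure can be traded for an elementarily equivalent one that is countable, or for one that has a single name for each element. Neither is possible in general.

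We give a first-order sentence that holds in an $\omega$-automatic structure, while each of its $\omega$-tree-automatic models has size $\cont$ and lacks an injective presentation, even if the automata may consult an oracle. Consequently, no countable model of B\"uchi's theory S1S is $\omega$-tree-automatic. The same method proves that the Boolean algebra $\PF$ has no injective $\omega$-tree-automatic presentation, and that the existence of an injective presentation is undecidable.
\end{abstract}

\section*{Introduction}

By the L\"owenheim--Skolem theorem, every infinite structure of finite signature has a countable elementary substructure. One would like to have this theorem inside the classes of structures that are presented by automata (see \cite{BG04} for an introduction). In an \emph{$\omega$-automatic} structure, elements are named by infinite words. Finite automata recognise the set of names, the relations, and the pairs of names of the same element. Infinite trees in place of words give the \emph{$\omega$-tree-automatic} structures, that is, the structures interpretable in Rabin's S2S. Finite words and finite trees give the \emph{automatic} and \emph{tree-automatic} structures. Does every $\omega$-tree-automatic structure have a countable elementary substructure that is again $\omega$-tree-automatic?

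The automata-theoretic content of the L\"owenheim--Skolem theorem was studied by Hjorth, Khoussainov, Montalb\'an, and Nies \cite{HKMN08}. A weak version is true: by Rabin's basis theorem \cite{Rab72}, the elements that are named by a regular tree form a countable elementary substructure. But no automaton recognises the set of regular trees, so this yields no presentation. For words, the strong version is false. The Boolean algebra $\PF$ is $\omega$-automatic and atomless, countable $\omega$-automatic structures are automatic \cite{KRB08}, and the countable atomless Boolean algebra is not automatic \cite{KNRS07}. For trees, this example breaks down, since the clopen subsets of the Cantor space form a tree-automatic atomless algebra. To our knowledge, the question for trees has remained open.

A related question concerns \emph{injective} presentations, in which every element has just one name. Automatic and tree-automatic structures always have them (for trees, see \cite{CL07}). For infinite words, a regular set of representatives need not exist \cite{KL08}, and Hjorth et al.\ \cite{HKMN08} found $\omega$-automatic structures without injective presentations by infinite words or trees. Their proof uses descriptive set theory and depends on the presence of the full power set $\PN$ next to its quotient. It therefore does not tell whether injectivity can be restored by passing to another model of the same theory. Nor does it settle the case of the algebra $\PF$ alone.

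We answer all these questions in the negative. There is one sentence, true in $\PF$ with the shift automorphism, all of whose $\omega$-tree-automatic models have size $\cont$ and no injective presentation (Theorem~\ref{T-main}). In particular, it has no tree-automatic model. It also has no model with an injective monadic presentation over any labelled linear order, of any cardinality (Theorem~\ref{T-chain}). Without the shift, such a sentence cannot exist because of the clopen algebra. Nevertheless, $\PF$ itself is not injectively $\omega$-tree-automatic (Theorem~\ref{T-PF}).

The main new step is Proposition~\ref{P-dichotomy}. Roughly, if the tree is cut at a node, then every non-zero element of a Boolean algebra has a non-zero part that is stored on only one side of the cut. Decompositions along cuts go back to Delhomm\'e \cite{Del04}, and Colcombet and L\"oding \cite{CL07} localised the atoms of lattices of finite sets in this manner. Our algebras have no atoms, and our names are neither finite nor unique. The proposition forces all information about a model of our sentence to escape along one branch. On that branch we apply the Ramsey factorisation and shuffling argument of Kaiser, Rubin, and B\'ar\'any \cite{KRB08}. We use two refinements due to Kuske \cite{Kus10}: the initial names need to be separated in one direction only, and one shuffles along a family of $\cont$ sets in which all pairs behave alike.

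As applications, we show that S1S has no countable $\omega$-tree-automatic model, we determine the finite groups whose reduced power has an injective presentation, and we prove that injective presentability is undecidable.

\section{Preliminaries}

\subsection{Boolean algebras}

All Boolean algebras satisfy $0\ne1$. We write $x\setminus y$ for the difference, $x\sd y$ for the symmetric difference, and $\dn a$ for the ideal $\{x\mid x\le a\}$. In an atomless algebra, $\dn a$ is infinite for all $a\ne0$. An algebra is \emph{countably closed} if every sequence $a_0\ge a_1\ge\cdots$ of non-zero elements has a non-zero lower bound.

The algebra $\PF$ consists of the classes $[Z]$ of sets $Z\subseteq\bN$ modulo finite differences. It is atomless and countably closed. Its \emph{shift} is the map $s([Z])=[Z+1]$.

\subsection{Tree automata}

Let $\bT=\{0,1\}^*$. For $p\in\bT$, let $U_p=p\{0,1\}^*$ be the \emph{cone} at $p$ and let $V_p=\bT\setminus U_p$. A \emph{branch} is a sequence $p_0,p_1,\dots$ where $p_0$ is the empty word and $p_{n+1}\in\{p_n0,p_n1\}$. A \emph{tree} over a finite alphabet $\Gamma$ is an element of $\Gamma^\bT$.

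We use nondeterministic parity tree automata. A run assigns states to the nodes in accordance with the transitions. It is \emph{accepting} if it starts in the initial state and, on each branch, the least priority that occurs infinitely often is even. Let $o$ be a fixed tree, the \emph{oracle}. A relation $R\subseteq(\Gamma^\bT)^n$ is \emph{regular with oracle $o$} if some automaton accepts the superposition of $o,x_1,\dots,x_n$ precisely when $(x_1,\dots,x_n)\in R$. By Rabin's theorem \cite{Rab69}, these relations are closed under Boolean operations and projections.

\subsection{Presentations}

Signatures are finite, and functions are identified with their graphs. A \emph{presentation} of a structure $A$ over a set $I$ of positions consists of a set $L\subseteq\Gamma^I$ and a surjection $h:L\to A$. We call $x\in L$ a \emph{name} of $h(x)$. The presentation is \emph{injective} if $h$ is. For $R\subseteq A^n$, put
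\[
 R^h=\{(x_1,\dots,x_n)\in L^n\mid (h(x_1),\dots,h(x_n))\in R\}.
\]
We write $x\approx y$ if $x,y\in L$ and $h(x)=h(y)$. The \emph{basic relations} of the presentation are $L$, $\approx$, and the relations $R^h$ for $R$ in the signature.

In a \emph{tree presentation}, $I=\bT$ and the basic relations are regular with some common oracle. If no oracle is needed, the presentation is \emph{$\omega$-tree-automatic}. It is \emph{$\omega$-automatic} if $I=\bN$ and the basic relations are recognised by B\"uchi automata. Words can be written on the leftmost branch, so (injectively) $\omega$-automatic structures are (injectively) $\omega$-tree-automatic. In a \emph{chain presentation}, $I$ is any linear order with finitely many unary predicates, and the basic relations are definable over $I$ in monadic second-order logic. This covers the $\omega^n$-automatic structures of \cite{FT12} as well as monadic interpretations in the real line.

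Structures with a tree presentation are closed under first-order interpretations with parameters, since names of the parameters can be added to the oracle. If the new structure is defined on a subset of $A$ and no quotient is taken, then injectivity is preserved as well.

Our results are the following.
\begin{enumerate}[(1)]
\item There is a sentence $\Phi$ with an $\omega$-automatic model such that every tree presentation of a model of $\Phi$ is non-injective and presents $\cont$ elements (Theorem~\ref{T-main}).
\item No model of $\Phi$ has an injective chain presentation (Theorem~\ref{T-chain}).
\item Neither $\PF$ nor the reduced power of a finite non-abelian group has an injective tree presentation (Theorems~\ref{T-PF} and~\ref{T-groups}).
\item One cannot decide whether a given $\omega$-automatic structure has an injective presentation (Theorem~\ref{T-undecidable}).
\end{enumerate}

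\section{Cutting a presentation in two}

\subsection{Width and rank}

Fix a presentation $(L,h)$ of $A$ over $I$. A \emph{cut} is a pair $(U,V)$ of complementary subsets of $I$. For $v\in\Gamma^V$ and $u\in\Gamma^U$, we denote their common extension to $I$ by $vu$. For $P\subseteq(\Gamma^I)^n$, let $P_U$ and $P_V$ be the sets of componentwise restrictions of the tuples in $P$. We call $P$ a \emph{rectangle} if it contains every combination of a tuple from $P_V$ with a tuple from $P_U$. A relation $R\subseteq A^n$ has \emph{width at most $k$} at the cut if $R^h$ is a union of at most $k$ rectangles. These notions are symmetric in $U$ and $V$.

The \emph{standard cuts} of a tree presentation are the pairs $(U_p,V_p)$ and $(V_p,U_p)$. Those of a chain presentation consist of an initial segment and its complement, in either order.

\begin{lemma}\label{L-width}
Let $(L,h)$ be a tree or chain presentation of $A$, and let $\varphi(\bar x,\bar y)$ be a first-order formula. There is $k$ such that, for all parameters $\bar b$, the relation $\{\bar a\mid A\models\varphi(\bar a,\bar b)\}$ has width at most $k$ at every standard cut.
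\end{lemma}

\begin{proof}
Fixing some components of a rectangle leaves a rectangle. So it suffices to bound the width of the relation $R$ defined by $\varphi$ with all its variables free.

In the tree case, $R^h$ is recognised by an automaton with the given oracle. For a state $q$, consider the tuples that have an accepting run with state $q$ at $p$. Two such runs can be glued at $p$, so these tuples form a rectangle. Hence the number of states bounds the width.

In the chain case, $R^h$ is defined by a monadic formula of some quantifier rank $r$. There are finitely many monadic theories of rank $r$, and the theory of an ordered sum of two labelled linear orders is determined by the theories of the summands \cite{She75}. So $R^h$ is a union of rectangles, at most one for each pair of theories.
\end{proof}

The next notion measures how much a set of positions has to know about a set of elements.

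\begin{definition}
Let $W\subseteq I$ and $X\subseteq A$. The \emph{rank} $\rk_W(X)$ is the least size of a finite set $C\subseteq\Gamma^W$ such that every element of $X$ has some name $x$ with $x|_W\in C$. If there is no such set, then $\rk_W(X)=\infty$.
\end{definition}

The rank is monotone and subadditive in $X$. Adding one position to $W$ multiplies it by at most $|\Gamma|$. Moreover, $\rk_I(X)$ is the number of elements of $X$. In an injective presentation, $\rk_W(X)$ just counts the restrictions to $W$ of the names of elements of $X$.

For the rest of this subsection, we fix a cut $(U,V)$ at which equality has width at most $k$, and we write $\approx$ as a union of rectangles $Q_1,\dots,Q_k$.

\begin{lemma}\label{L-image}
Let $f$ be a partial function from $A^n$ to $A$ whose graph has width at most $k'$, and let $X_1,\dots,X_n$ have finite $V$-rank. Then
\[
 \rk_V\bigl(f(X_1\times\dots\times X_n)\bigr)\le k'\cdot\prod_i\rk_V(X_i).
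\]
\end{lemma}

\begin{proof}
Let $C_i$ witness the rank of $X_i$. For each $\bar v\in\prod_iC_i$ and each of the $k'$ rectangles $P$ for the graph, choose, if possible, $v'$ with $(\bar v,v')\in P_V$. Suppose that $\bar x$ names an argument of $f$ and has restriction $\bar v$ to $V$, and let $y$ name the value. Then $(\bar x,y)$ lies in one of the rectangles $P$. Replacing $y|_V$ by the element chosen for $\bar v$ and $P$ gives another tuple of $P$, and hence another name of the same value.
\end{proof}

\begin{lemma}\label{L-union}
Let $W\subseteq V$, and let $\rk_U(X)$ and $\rk_W(X)$ be finite. Then
\[
 \rk_{U\cup W}(X)\le k\cdot\rk_U(X)\cdot\rk_W(X).
\]
In particular, if $\rk_U(X)$ and $\rk_V(X)$ are finite, then $|X|\le k\cdot\rk_U(X)\cdot\rk_V(X)$.
\end{lemma}

\begin{proof}
Let $C\subseteq\Gamma^U$ and $D\subseteq\Gamma^W$ witness the two ranks. For $u\in C$ and $j\le k$, choose, if possible, $u_j$ with $(u,u_j)\in(Q_j)_U$. Any $a\in X$ has names $x$ and $y$ with $u=x|_U\in C$ and $y|_W\in D$. Let $(x,y)\in Q_j$ and $z=(y|_V)\,u_j$. Then $(x,z)\in Q_j$, so $z$ is a name of $a$. There are at most $k|C||D|$ possibilities for $z|_{U\cup W}$.
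\end{proof}

Define the \emph{types} of $u\in\Gamma^U$ and $v\in\Gamma^V$ by
\[
 \tp(u)=\{j\mid (u,u)\in(Q_j)_U\},\qquad \tp(v)=\{j\mid (v,v)\in(Q_j)_V\}.
\]
There are at most $2^k$ types on either side. Since the $Q_j$ are rectangles, we have
\begin{align}
 \tp(v)=\tp(v')\text{ and }vu\approx vu' &\implies v'u\approx v'u',\label{E-v}\\
 \tp(u)=\tp(u')\text{ and }vu\approx v'u &\implies vu'\approx v'u'.\label{E-u}
\end{align}

\begin{lemma}\label{L-transpose}
Let $X\subseteq A$ have width at most $k$. If every subset of $X$ of $V$-rank $1$ has at most $n$ elements, then $\rk_U(X)\le k2^kn$.
\end{lemma}

\begin{proof}
Let $P$ be one of the rectangles for $X$, and let $\theta$ be the type of some $v\in P_V$. Fix this $v$. The names $vu$ with $u\in P_U$ denote at most $n$ elements. So there is $C_{P,\theta}\subseteq P_U$ of size at most $n$ such that, for every $u\in P_U$, some $u'\in C_{P,\theta}$ satisfies $vu\approx vu'$. By \eqref{E-v}, we also get $v'u\approx v'u'$ for every $v'$ of type $\theta$. Hence the union of the sets $C_{P,\theta}$ witnesses the bound.
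\end{proof}

\begin{lemma}\label{L-spread}
If $X_1,\dots,X_m$ have infinite $V$-rank, then there are $w_i\in X_i$ such that $\rk_V(\{w_1,\dots,w_m\})\ge m/2^k$.
\end{lemma}

\begin{proof}
Call $a,b\in A$ \emph{neighbours} if they have names $vu$ and $vu'$ with the same $v$ and with $\tp(u)=\tp(u')$. We claim that the set of neighbours of $a$ has $V$-rank at most $k$. Fix a name $y$ of $a$. For $j\le k$, choose, if possible, $v_j$ with $(v_j,y|_V)\in(Q_j)_V$. Let $vu$ and $vu'$ witness that $b$ is a neighbour of $a$. Then $(vu,y)\in Q_j$ for some $j$, and therefore $(v_ju,y)\in Q_j$. Thus $vu\approx y\approx v_ju$. By \eqref{E-u}, $v_ju'$ is a name of $b$. This proves the claim.

By the claim, we can successively choose $w_i\in X_i$ that is not a neighbour of any of $w_1,\dots,w_{i-1}$. Whatever names $x_i$ of the $w_i$ we take, the $m$ pairs $(x_i|_V,\tp(x_i|_U))$ are distinct. So at least $m/2^k$ restrictions to $V$ occur.
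\end{proof}

\subsection{A dichotomy for Boolean algebras}

We start with a standard consequence of Ramsey's theorem.

\begin{lemma}\label{L-ramsey}
For every $m\ge1$ there is $n(m)$ with the following property. If a subset $X$ of a Boolean algebra has at least $n(m)$ elements, then there are $x_1,y_1,\dots,x_m,y_m\in X$ and non-zero elements $b_1,\dots,b_m$ of the algebra such that
\[
 b_i\le x_i\sd y_i\qquad\text{and}\qquad b_j\wedge(x_i\sd y_i)=0\quad\text{for }j\ne i.
\]
\end{lemma}

\begin{proof}
By \cite{Ram30}, there is $r$ such that every $2$-colouring of the pairs from $\{1,\dots,r\}$ has a homogeneous set of size $2m$. Put $n(m)=2^r$ and take $X_0\subseteq X$ of this size. We work in the finite algebra generated by $X_0$.

For $i=1,\dots,r$, choose an atom $d_i$ that lies below some, but not all, elements of $X_{i-1}$. This divides $X_{i-1}$ into two non-empty parts. Let $X_i$ be a part of maximal size, and pick $z_i$ from the other part. The construction does not get stuck, since $|X_i|\ge2^{r-i}$. For $i<j$, the atom $d_i$ lies below exactly one of $z_i$ and $z_j$.

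Colour the pair $i<j$ according to whether $d_j\le z_i$. Pass to a homogeneous set and renumber it as $1,\dots,2m$. Put $x_i=z_{2i-1}$, $y_i=z_{2i}$, and $b_i=d_{2i-1}$. Then $b_i\le x_i\sd y_i$. For $j\ne i$, the atom $b_j$ lies below both or neither of $x_i$ and $y_i$. This follows from the construction if $j<i$, and from homogeneity if $j>i$.
\end{proof}

\begin{proposition}\label{P-dichotomy}
For every tree or chain presentation of a Boolean algebra $B$, there is a number $M\ge1$ such that the following hold for all $a\in B$ and all standard cuts $(U,V)$.
\begin{enumerate}[(a)]
\item If $\rk_U(\dn a)>M$, then there is a non-zero $b\le a$ with $\rk_V(\dn b)<\infty$.
\item If $B$ is atomless and $\rk_U(\dn a)<\infty$, then $\rk_U(\dn a)\le M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t(w,x,y)=w\wedge(x\sd y)$. By Lemma~\ref{L-width}, some $k$ bounds the width of equality, of the graph of $t$, and of all ideals $\dn a$ at all standard cuts. Put $m=k2^k+1$ and $M=k2^kn(m)$.

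For (a), assume that $\rk_V(\dn b)=\infty$ for all non-zero $b\le a$. By Lemma~\ref{L-transpose}, it is enough to show that every $X\subseteq\dn a$ with $\rk_V(X)=1$ has fewer than $n(m)$ elements. Otherwise, Lemma~\ref{L-ramsey} provides $x_i,y_i\in X$ and non-zero elements $b_i$ for $i\le m$. Note that $b_i\le x_i\sd y_i\le a$. Lemma~\ref{L-spread} therefore gives $w_i\le b_i$ with
\[
 \rk_V(\{w_1,\dots,w_m\})\ge m/2^k>k.
\]
Let $w=w_1\vee\dots\vee w_m$. Then $t(w,x_i,y_i)=w_i$ for all $i$, so all the $w_i$ belong to $t(\{w\}\times X\times X)$. By Lemma~\ref{L-image}, this set has $V$-rank at most $k$, a contradiction.

For (b), suppose that $M<\rk_U(\dn a)<\infty$ and take $b$ from (a). Then $\dn b$ has finite rank on both sides of the cut. By Lemma~\ref{L-union} it is finite, which is impossible in an atomless algebra.
\end{proof}

\subsection{Concentration on a branch}

Given a tree presentation of $A$, we say that $X\subseteq A$ is \emph{concentrated} on the branch $p_0,p_1,\dots$ if the ranks $\rk_{V_{p_n}}(X)$ have a common finite bound. For instance, the usual presentation of $\PF$ is concentrated on the leftmost branch: any initial part of a name can be overwritten with zeros.

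\begin{proposition}\label{P-concentrated}
If an infinite set $X\subseteq A$ is concentrated on a branch, then the presentation is not injective and $|A|=\cont$.
\end{proposition}

\begin{proof}
Write $U_n$ and $V_n$ for $U_{p_n}$ and $V_{p_n}$, and let $\rk_{V_n}(X)\le M$ for all $n$. The sets $V_n$ increase and cover $\bT$. So finitely many distinct names have distinct restrictions to some $V_n$. An injective presentation would therefore give $|X|\le M$. This proves the first claim. For the second, we adapt the argument of \cite{KRB08,Kus10} from words to a branch of the tree.

\emph{Step 1: separated names.} Write $x\sim y$ if $x$ and $y$ agree on some $U_n$. Let $k$ bound the width of equality, and fix $x\in L$. The elements of $X$ with a name that agrees with $x$ on $U_n$ form a set of $U_n$-rank at most $1$ and of $V_n$-rank at most $M$. By Lemma~\ref{L-union}, this set has at most $kM$ elements. These sets increase with $n$, so at most $kM$ elements of $X$ have a name $\sim x$. Since $X$ is infinite, there are names $x_0,x_1,\dots$ of elements of $X$ such that
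\begin{equation}\label{E-separated}
 \text{for }i<j,\text{ no }z\text{ satisfies }x_i\sim z\approx x_j.
\end{equation}

\emph{Step 2: profiles.} Fix an automaton for $\approx$. For $m<n$, the \emph{profile} of a pair of trees on $[m,n)$ is the set of all triples $(q,d,q')$ for which there is a partial run on $(U_m\setminus U_n)\cup\{p_n\}$ with these properties:
\begin{itemize}
\item it has state $q$ at $p_m$ and state $q'$ at $p_n$;
\item it satisfies the parity condition on all infinite paths inside $U_m\setminus U_n$;
\item $d$ is the least priority at $p_m,\dots,p_{n-1}$.
\end{itemize}
As the oracle is fixed, the profile depends only on the labels of the pair in $U_m\setminus U_n$. The sets of triples form a finite semigroup $S$ under
\[
 ef=\{(q,\min(d,d'),q'')\mid (q,d,q')\in e,\ (q',d',q'')\in f\}.
\]
The profile on $[l,n)$ is the product of those on $[l,m)$ and $[m,n)$.

Call a sequence $e_0,e_1,\dots$ in $S$ \emph{accepting} if there are $(q_i,d_i,q_{i+1})\in e_i$ such that $q_0$ is initial and $\liminf_i d_i$ is even. Dividing a sequence into finite groups of consecutive terms and multiplying out each group does not affect whether it is accepting. For any $0=n_0<n_1<\cdots$, we have $x\approx y$ if and only if the profiles of $(x,y)$ on the intervals $[n_r,n_{r+1})$ form an accepting sequence.

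By Ramsey's theorem, there are $0=n_0<n_1<\cdots$ and $e_{ij}\in S$ for $0\le i,j\le|S|$ such that $(x_i,x_j)$ has profile $e_{ij}$ on $[n_r,n_{r'})$ whenever $1\le r<r'$. Each $e_{ij}$ is idempotent. Choose $i<j$ with $e_{ii}=e_{jj}$, and put $x=x_i$, $y=x_j$, $e=e_{ii}$, and $f=e_{ij}$. Let $g$ be the profile of $(y,y)$ on $[n_0,n_1)$.

\emph{Step 3: shuffling.} Let $D=\{2,3,4,\dots\}$. For $Z\subseteq D$, let $z_Z$ agree with $x$ on the blocks $U_{n_r}\setminus U_{n_{r+1}}$ with $r\in Z$, and with $y$ elsewhere. The pairs $(z_Z,z_Z)$ and $(y,y)$ both have the profile sequence $g,e,e,\dots$, so $z_Z\in L$.

Call $(Z,Z')$ \emph{good} if $Z'\subseteq Z\subseteq D$ and $Z\setminus Z'$ is an infinite set without two consecutive numbers. In this case, $(z_Z,z_{Z'})$ has profile $g$ on block $0$, profile $f$ on the blocks in $Z\setminus Z'$, and profile $e$ on all other blocks. Multiplying out the maximal runs of $e$'s between the distinguished blocks yields the sequence $g,e,f,e,f,\dots$. Thus $z_Z\approx z_{Z'}$ holds either for all good pairs or for none.

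Let $E$ be the set of even numbers in $D$. Both $(D,E)$ and $(E,\emptyset)$ are good. In the first case, we would get $x\sim z_D\approx z_E\approx z_\emptyset=y$, contrary to \eqref{E-separated}. So the second case holds. Now take a bijection $\nu:\mathbb Q\to E$ and put $Z_\alpha=\{\nu(q)\mid q<\alpha\}$ for $\alpha\in\mathbb R$. The pair $(Z_\beta,Z_\alpha)$ is good whenever $\alpha<\beta$. Hence the trees $z_{Z_\alpha}$ name $\cont$ different elements. As there are only $\cont$ trees, $|A|=\cont$.
\end{proof}

\section{A sentence without countable or injective models}

\subsection{Tree presentations}

Let $F$ be the Boolean algebra $\PF$ expanded by the shift $s$. Naming $[Z]$ by the characteristic word of $Z$ gives an $\omega$-automatic presentation of $F$. Our main theorem follows from Lemmas~\ref{L-true} and~\ref{L-branch} together with Proposition~\ref{P-concentrated}.

\begin{theorem}\label{T-main}
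There is a first-order sentence $\Phi$ that holds in the $\omega$-automatic structure $F$ and has the following property. If a model $B$ of $\Phi$ has a tree presentation, then $|B|=\cont$ and the presentation is not injective.

In particular, no countable $\omega$-tree-automatic structure and no injectively $\omega$-tree-automatic structure is elementarily equivalent to $F$.
\end{theorem}

\subsubsection{The sentence}

In a Boolean algebra with a unary function $s$, put
\begin{gather*}
 \ell(z)=z\setminus s(z),\qquad r(z)=s(z)\setminus z,\\
 f_c=\{(\ell(z),r(z))\mid z\le c,\ \ell(z)\le\ell(c),\ r(z)\le r(c)\}.
\end{gather*}
In $F$, the terms $\ell$ and $r$ give the left and right endpoints of a union of half-open intervals. The relation $f_c$ is first-order definable from $c$.

The sentence $\Phi$ states that the structure is an atomless Boolean algebra, and that for all non-zero $a$ and $b$ there is $c$ such that
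\begin{enumerate}[(i)]
\item $\ell(c)\le a$ and $0\ne r(c)\le b$, and
\item $f_c$ is the graph of a partial function with range $\dn r(c)$.
\end{enumerate}

\begin{lemma}\label{L-true}
The structure $F$ satisfies $\Phi$.
\end{lemma}

\begin{proof}
Let $a=[X]$ and $b=[Y]$ with $X$ and $Y$ infinite. Choose numbers $a_0<b_0<a_1<b_1<\cdots$ with $a_i\in X$ and $b_i\in Y$. For $J\subseteq\bN$, let $c_J$ be the class of $\bigcup_{i\in J}\{a_i,\dots,b_i-1\}$, and let $c=c_\bN$. Then
\[
 \ell(c_J)=[\{a_i\mid i\in J\}]\qquad\text{and}\qquad r(c_J)=[\{b_i\mid i\in J\}].
\]
This gives (i), and shows that the range of $f_c$ is $\dn r(c)$.

Let $z=[Z]\le c$ with $\ell(z)\le\ell(c)$ and $r(z)\le r(c)$. For all large $n$, membership in $Z$ can change between $n-1$ and $n$ only if $n$ is one of the $a_i$ or $b_i$. So almost every interval $\{a_i,\dots,b_i-1\}$ is contained in $Z$ or disjoint from it. Hence $z=c_J$ for some $J$. The value $\ell(z)$ determines $J$ up to a finite difference, and therefore it determines $r(z)$. Thus $f_c$ is a partial function.
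\end{proof}

\subsubsection{The proof}

The sentence says that any two parts of the algebra can exchange an infinite amount of information. They can therefore not be stored on opposite sides of a cut.

\begin{lemma}\label{L-oneside}
For every tree or chain presentation of a model $B$ of $\Phi$, there is $M\ge1$ such that $\rk_U(B)\le M$ or $\rk_V(B)\le M$ at every standard cut $(U,V)$.
\end{lemma}

\begin{proof}
Take $M$ from Proposition~\ref{P-dichotomy}, and suppose that both ranks of $B=\dn1$ exceed $M$. Applying part (a) to the cuts $(U,V)$ and $(V,U)$, we find non-zero elements $a$ and $b$ with $\rk_V(\dn a)<\infty$ and $\rk_U(\dn b)<\infty$. Let $c$ be as in $\Phi$.

The partial function $f_c$ maps a subset of $\dn a$ onto $\dn r(c)$. By Lemmas~\ref{L-width} and~\ref{L-image}, $\dn r(c)$ has finite $V$-rank. As a subset of $\dn b$, it also has finite $U$-rank. Lemma~\ref{L-union} shows that it is finite. But $r(c)\ne0$ and $B$ is atomless, a contradiction.
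\end{proof}

\begin{lemma}\label{L-branch}
In every tree presentation of a model $B$ of $\Phi$, the set $B$ is concentrated on a branch.
\end{lemma}

\begin{proof}
Since $B$ is infinite, $\rk_\bT(B)=\infty$. Suppose that $B$ has finite rank on both $U_{p0}$ and $U_{p1}$. Then it has finite rank on their union by Lemma~\ref{L-union}, and hence on $U_p=U_{p0}\cup U_{p1}\cup\{p\}$. So there is a branch $p_0,p_1,\dots$ with $\rk_{U_{p_n}}(B)=\infty$ for all $n$. Lemma~\ref{L-oneside} now gives $\rk_{V_{p_n}}(B)\le M$ for all $n$.
\end{proof}

Theorem~\ref{T-main} is now proved.

\subsubsection{Models of S1S}

The L\"owenheim--Skolem theorem fails even if we start from an injective presentation. We view B\"uchi's S1S as the first-order theory of the injectively $\omega$-automatic structure $(\PN,\subseteq,Z\mapsto Z+1)$.

\begin{corollary}
There is a sentence of S1S such that each of its models with a tree presentation has size $\cont$. Hence no countable model of S1S is $\omega$-tree-automatic. In particular, this applies to the structure of ultimately periodic sets.
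\end{corollary}

\begin{proof}
A set is finite if and only if it is disjoint from some non-empty set $Y$ with $Y+1\subseteq Y$. So $F$ is first-order interpretable in the standard model of S1S, as a quotient of its universe. Consider the sentence stating that this interpretation is well defined and yields a model of $\Phi$. If a model of this sentence has a tree presentation, then so does its quotient. By Theorem~\ref{T-main}, the quotient has $\cont$ elements, and thus the model has as well.
\end{proof}

The same proof works for every structure that interprets $F$, for instance for the standard model of S2S.

\subsection{Chain presentations}

Lemma~\ref{L-oneside} makes no assumption on the size or definability of the underlying linear order. So longer words do not restore injectivity either.

\begin{theorem}\label{T-chain}
No model of $\Phi$ has an injective chain presentation.
\end{theorem}

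\begin{proof}
Suppose that $B\models\Phi$ has such a presentation over $I$, and take $M$ from Lemma~\ref{L-oneside}. Choose a finite set $Y$ of more than $|\Gamma|M^2$ names, and positions $i_1<\dots<i_m$ that distinguish them. Let $r_j$ be the number of restrictions of names from $Y$ to $\{i_1,\dots,i_j\}$. Then $r_0=1$, $r_m=|Y|$, and $r_j\le|\Gamma|r_{j-1}$. So $M<r_j\le|\Gamma|M$ for some $j\ge1$.

Let $U=\{i\in I\mid i\le i_j\}$. By injectivity, $\rk_U(B)\ge r_j>M$. Hence $\rk_{I\setminus U}(B)\le M$, and the names in $Y$ have at most $M$ restrictions to $\{i_{j+1},\dots,i_m\}$. This gives $|Y|\le r_jM\le|\Gamma|M^2$, a contradiction.
\end{proof}

\section{Structures without injective presentations}

\subsection{The Boolean algebra $\PF$}

We now drop the shift. Its role is taken over by countable closure, which is not a first-order property.

\begin{theorem}\label{T-PF}
No atomless, countably closed Boolean algebra has an injective tree presentation. In particular, $\PF$ is not injectively $\omega$-tree-automatic.
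\end{theorem}

\begin{proof}
Take any tree presentation of such an algebra, and let $M$ be as in Proposition~\ref{P-dichotomy}. We construct a branch $p_0,p_1,\dots$ and non-zero elements $a_0\ge a_1\ge\cdots$ with $\rk_{V_{p_n}}(\dn a_n)<\infty$. Since $V_{p_0}=\emptyset$, we can start with $a_0=1$.

Let $p=p_n$ and $a_n$ be given. If $\rk_{U_{p0}}(\dn a_n)=\infty$, then part (a) of the proposition yields a non-zero $a_{n+1}\le a_n$ with $\rk_{V_{p0}}(\dn a_{n+1})<\infty$, and we put $p_{n+1}=p0$. Otherwise, Lemma~\ref{L-union} shows that $\dn a_n$ has finite rank on $U_{p0}\cup V_p$, and hence on $V_{p1}=U_{p0}\cup V_p\cup\{p\}$. In this case we put $p_{n+1}=p1$ and $a_{n+1}=a_n$.

Let $a$ be a non-zero lower bound of the $a_n$. All the ranks $\rk_{V_{p_n}}(\dn a)$ are finite, so by part (b) they are at most $M$. Thus the infinite set $\dn a$ is concentrated on a branch. By Proposition~\ref{P-concentrated}, the presentation is not injective.
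\end{proof}

The Boolean operations are first-order definable from the order. So the theorem also holds for the partial order $(\PF,\le)$.

\subsection{Reduced powers of finite groups}

For a finite group $G$, let $G^\bN/\Fin$ be the group of sequences in $G$ modulo eventual equality. It is clearly $\omega$-automatic. For the model theory of such reduced powers and their relation to $\PF$, see \cite{FGT25}.

\begin{theorem}\label{T-groups}
Let $G$ be a finite group. If $G$ is abelian, then $G^\bN/\Fin$ is injectively $\omega$-automatic. Otherwise, it has no injective tree presentation.
\end{theorem}

\begin{proof}
Let $G$ be abelian. We show that $G^\bN/\Fin\cong G^\bN$; the latter group is injectively $\omega$-automatic. Both constructions commute with finite products, so we may assume $G=\mathbb Z/p^j\mathbb Z$ with $p$ prime and $j\ge1$. Both groups have exponent $p^j$, so they are direct sums of cyclic groups by Pr\"ufer's theorem. In both, every element of order $p$ is divisible by $p^{j-1}$. Hence both are direct sums of $\cont$ copies of $G$.

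Now let $G$ be non-abelian. A \emph{polymorphism} is a homomorphism $f:G^n\to G$ with $f(g,\dots,g)=g$ for all $g$. By \cite{Gei68,BKKR69}, a non-empty relation on $G$ that is preserved by all polymorphisms is definable by a primitive positive formula with parameters. We will find $c\ne1$ such that every polymorphism acts on $\{1,c\}^n$ as a projection. Then the relation $\{(1,1),(1,c),(c,c)\}$ has a primitive positive definition. Such a formula holds in $G^\bN/\Fin$ if and only if it holds in almost all coordinates, the parameters being read as constant sequences. It therefore defines a copy of $(\PF,\le)$ on a subset of $G^\bN/\Fin$, and Theorem~\ref{T-PF} applies.

The \emph{components} of a polymorphism $f$ are the endomorphisms $f_i(g)=f(1,\dots,1,g,1,\dots,1)$, with $g$ in position $i$. Their images commute with each other, and $g=f_1(g)\cdots f_n(g)$. So $g$ differs from $f_i(g)$ by an element that centralises $f_i(G)$. Consequently, every component $\varphi$ satisfies
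\[
 \varphi([g,g'])=[\varphi(g),\varphi(g')]=[\varphi(g),g']=[g,\varphi(g')].
\]
For components $\varphi$ and $\psi$ of arbitrary polymorphisms, this gives
\[
 \varphi\psi([g,g'])=[\psi(g),\varphi(g')]=\psi\varphi([g,g']).
\]
Hence the components act on the set of commutators as commuting idempotent maps. Moreover, $f_if_j$ sends every commutator to $1$ if $i\ne j$.

Choose a commutator $c\ne1$ such that the set of components fixing $c$ is maximal. If $\varphi(c)\ne1$, then $\varphi(c)$ is a non-trivial commutator that is fixed by $\varphi$ and by all components that fix $c$. By maximality, $\varphi(c)=c$. So every component maps $c$ to $1$ or to $c$. Among the components of a polymorphism $f$, at most one fixes $c$, because $f_if_j(c)=1$ for $i\ne j$. At least one does, because $c=f_1(c)\cdots f_n(c)$. Thus $f$ is a projection on $\{1,c\}^n$.
\end{proof}

\subsection{Undecidability}

\begin{theorem}\label{T-undecidable}
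From a deterministic Turing machine $\mathcal M$, one can compute an $\omega$-automatic presentation of a structure $A_{\mathcal M}$ with the following properties.
\begin{enumerate}[(a)]
\item If $\mathcal M$ halts on the empty input, then $A_{\mathcal M}$ has no injective tree presentation.
\item Otherwise, $A_{\mathcal M}$ is injectively $\omega$-automatic.
\end{enumerate}
Hence it is undecidable whether a given $\omega$-automatic structure is injectively $\omega$-automatic, and likewise whether it is injectively $\omega$-tree-automatic.
\end{theorem}

\begin{proof}
Let $(C,\to)$ be the configuration graph of $\mathcal M$. Let $c_0$ be the initial configuration and $H$ the set of halting configurations, which have no successors. With the usual coding by padded finite words, these data are effectively injectively $\omega$-automatic. For a set $S$ and a relation $R\subseteq S^2$, let $A(S,R)$ have universe $C\times S\times S$ and the relations
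\begin{align*}
 E&=\{((c,a,b),(c',a,b))\mid c\to c',\ a,b\in S\},\\
 F_1&=\{((c_0,a,b),(c_0,a,a))\mid a,b\in S\},\\
 F_2&=\{((c_0,a,b),(c_0,b,b))\mid a,b\in S\},\\
 P&=\{(c,a,b)\mid c\in H,\ (a,b)\in R\}.
\end{align*}
Put $A_{\mathcal M}=A(\PF,\le)$. An $\omega$-automatic presentation of this structure can be computed from $\mathcal M$.

Suppose that $\mathcal M$ halts after $n$ steps. The set of elements $(c_0,a,a)$ is definable, being the range of $F_1$. We have $a\le b$ if and only if some element is related to $(c_0,a,a)$ by $F_1$, is related to $(c_0,b,b)$ by $F_2$, and starts an $E$-path of length $n$ that ends in $P$. This defines $(\PF,\le)$ on a subset of $A_{\mathcal M}$. So (a) follows from Theorem~\ref{T-PF}.

Suppose that $\mathcal M$ does not halt, and let $C_0$ be the connected component of $c_0$ in the undirected configuration graph. By determinism, $C_0\cap H=\emptyset$. Choose a bijection $\alpha:\PF\to\PN$. Choose also a bijection $\beta:(\PF)^2\to\PN^2$ that maps the relation $\le$ onto the relation $\subseteq$. It exists because both relations and both of their complements have size $\cont$. Then
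\[
 (c,a,b)\mapsto
 \begin{cases}
 (c,\alpha(a),\alpha(b))&\text{if }c\in C_0,\\
 (c,\beta(a,b))&\text{otherwise}
 \end{cases}
\]
is an isomorphism from $A_{\mathcal M}$ onto $A(\PN,\subseteq)$. The latter structure is injectively $\omega$-automatic, which proves (b).
\end{proof}

\section*{Open questions}

Theorem~\ref{T-PF} excludes one class of atomless algebras. On the positive side, the clopen sets and the regular open sets of the Cantor space have injective $\omega$-tree-automatic presentations. Both algebras have a countable dense subset, and we do not know whether every atomless algebra with an injective tree presentation has one. A test case is the Lebesgue measure algebra.

In our examples, trees are of no help in removing a quotient. Is there an $\omega$-automatic structure that has an injective presentation by infinite trees, but none by infinite words? Finally, Theorem~\ref{T-undecidable} shows only that injective presentability is $\Pi^0_1$-hard. We have not determined its exact complexity.

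\end{document}
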